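\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[The multiplier determinant]{The multiplier determinant and a sharp vanishing theorem
for quaternionic holomorphic line bundles over 2-tori.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\qh}{quaternionic holomorphic\ }
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\db}{\bar\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
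\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The multiplier spectrum of a degree zero \qh line bundle over a 2-torus is cut out by a
regularised determinant. We show that this determinant is non-negative at real multipliers and
that its rate of growth is the Willmore energy. A residue formula then gives lower bounds for the
energy, with no assumption on the spectral genus. The main result is a sharp vanishing theorem:
the underlying complex holomorphic line bundle forces every bundle with a section to have energy
at least $4\pi$ precisely when the Green's function of the torus is convex at the corresponding
point of the Jacobian. We also compute the least energy along certain segments of the Jacobian,
and give a condition on the normal bundle under which a conformal torus in the 4-sphere has
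energy at least $8\pi$.
\end{abstract}

\maketitle

\section{Introduction.}
The Willmore energy of a conformal torus in $S^4$ is a conserved quantity of the quaternionic KP
(or Davey-Stewartson II) hierarchy, and it can be read off from the ends of the spectral curve
\cite{Tai,BohPP}. It has long been hoped that this would lead to sharp lower bounds (see
\cite{Sch} and the introduction to \cite{McI}). The Willmore conjecture itself has now been proved
by other means, by Marques and Neves \cite{MarN} in $S^3$ and by Ni and Wang \cite{NiW} in $S^n$.
Much less is known about how the least energy depends on the conformal class and on the normal
bundle. The level $8\pi$ matters most here, since Kuwert and Sch\"atzle \cite{KuwS} showed that
below it there is a minimiser in the given conformal class.

In \qh geometry the general tool for such questions is the Pl\"ucker formula of Ferus, Leschke,
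Pedit and Pinkall \cite{FerLPP}. Over a torus it contains a vanishing theorem: a line bundle of
degree $d$ with a holomorphic section has energy $W\geq -4\pi d$. This says nothing in degree
zero, which is the degree that arises from embedded tori and in which there is a spectral curve.
In degree zero one must look at the underlying complex holomorphic line bundle. This is a point
$a$ of the Jacobian, which we identify with the torus $\C/\Lambda$ itself after scaling that to
have area $\pi$. Define
\[
\caW(a)=\inf\{W(E);\ E\text{ has degree zero and class }a,\ H^0_D(E)\neq 0\}.
\]
Let $G$ be the Green's function of the flat torus with pole at $0$, and say that $G$ is
\emph{convex at} $a$ if its Hessian there is positive semi-definite. In this article we prove the
following.
\begin{enumerate}
\item The determinant of the Dirac operator is non-negative at real multipliers, and it grows
like a power with exponent $W/2\pi$ (Theorem \ref{thm:det}).
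\item For every torus and every $a\neq 0$ we have $\caW(a)\leq 4\pi$, and
\[
\caW(a)=4\pi\quad\Longleftrightarrow\quad G\text{ is convex at }a
\]
(Theorem \ref{thm:main}).
\item If $\beta$ is a shortest non-zero vector of $\Lambda$ then
$\caW(s\beta)=4\pi s(1-s)|\beta|^2$ for $0<s<1$, $s\neq\frac12$. The minimum is attained by a
plane wave (Theorem \ref{thm:wave}).
\item A conformal torus in $S^4$ with normal bundle of degree zero has $W\geq 8\pi$ whenever its
class $a$ satisfies an explicit condition involving $\wp(a)$ and its derivatives (Theorem
\ref{thm:tori}).
\end{enumerate}

The idea is to restrict the determinant to an explicit test curve in the space of multipliers,
rather than to study its own zero set, whose genus is usually infinite. If the energy is small
the determinant grows slowly, and the residue theorem gives a linear relation between its values
at the real points of the test curve. We choose the curve so that the only coefficient of the
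wrong sign occurs at the multiplier where the determinant is known to vanish. Positivity then
gives a contradiction.

The closest earlier work concerns spin bundles, for which $2a=0$. For real potentials this is the
problem of minimising the first Dirac eigenvalue in a conformal class. B\"ar \cite{Bar} found the
constant $4\pi$ on the sphere, and tori are studied by Ammann \cite{Amm} and by Karpukhin,
M\'etras and Polterovich \cite{KarMP}. For general $a$ the problem is not self-adjoint and I know
of no earlier sharp estimate. Minimising the energy over spectral curves with a prescribed
singularity is an idea of Schmidt \cite{Sch}. Regularised determinants are a standard way of
constructing the multiplier spectrum \cite{Tai}, and the asymptotics of that spectrum are
worked out in \cite{BohPP}. Our main test curves are the tangential covers of Krichever
\cite{Kri} and Treibich and Verdier \cite{TreV}. The use of an Euler-Jacobi relation to constrain
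non-negative functions goes back to Hilbert (see \cite{Ble}), and the scheme as a whole resembles
the linear programming bounds of Cohn and Elkies \cite{CohE}. The Hessian of $G$ also plays a
central role in \cite{LinW,BerE}.

One obstacle remains. My aim was to find the least Willmore energy of tori in $S^4$ in every
conformal class, and I have not achieved this. That problem concerns bundles with two sections,
and for those the condition in (4) is only sufficient. Remark \ref{rem:short} explains where the
method stops.

\section{Quaternionic holomorphic line bundles over a torus.}\label{sec:prelim}

\subsection{The Dirac operator.}
Throughout, $M=\C/\Lambda$ has area $\pi$. Then $\Im(\bar\alpha\lambda)\in\pi\Z$ for all
$\alpha,\lambda\in\Lambda$, and the characters of $M$ are
\[
e_\alpha(z)=\exp(\alpha\bar z-\bar\alpha z),\quad \alpha\in\Lambda.
\]
They satisfy $\db e_\alpha=\alpha e_\alpha$ and $\partial e_\alpha=-\bar\alpha e_\alpha$, where
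$\partial=\partial/\partial z$.

Let $(E,J,D)$ be a \qh line bundle of degree zero over $M$ (see \cite{FerLPP} or
\cite[\S 2]{McI}). Its underlying complex bundle has a smooth trivialisation in which the
holomorphic structure is $\db+a$ for a constant $a$. We call $a\in\C/\Lambda$ the \emph{class} of
$E$. In this trivialisation $D$ becomes $\db+a+Uj$ for a smooth function $U:M\to\C$, and every
such function occurs. Writing sections as $\psi_1+j\psi_2$ we are led to the operators
\begin{equation}\label{eq:Dirac}
\caD(\xi,\eta)=\begin{pmatrix}\db+\xi&-U\\ \bar U&\partial+\eta\end{pmatrix},
\quad(\xi,\eta)\in\C^2,
\end{equation}
on $C^\infty(M,\C^2)$, with $H^0_D(E)\simeq\ker\caD(a,\bar a)$. The complex dimension of this
kernel is $2\dim_\H H^0_D(E)$. The Willmore energy is $W=4\int_M|U|^2$, and we set
\[
m=\frac{W}{4\pi}=\sum_{\beta\in\Lambda}|U_\beta|^2,\quad\text{where }U=\sum U_\beta e_\beta.
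\]

The kernel of $\caD(\xi,\eta)$ gives the sections over the universal cover with multiplier
$\lambda\mapsto\exp[(\xi-a)\bar\lambda+(\eta-\bar a)\lambda]$. This identifies
$\Hom(\Lambda,\C^\times)$ with the quotient $\caX$ of $\C^2$ by the action
$(\xi,\eta)\mapsto(\xi+\alpha,\eta-\bar\alpha)$ of $\Lambda$. Complex conjugation of multipliers
is the involution $\rho(\xi,\eta)=(\bar\eta,\bar\xi)$, so the real multipliers form the totally
real surface
\[
\caR=\{(\xi,\eta);\ \bar\eta-\xi\in\Lambda\}.
\]
We orient $\caR$ by the local coordinate $\xi$. For a meromorphic function $f$ on $\C^2$ we write
$f^*=\overline{f\circ\rho}$. Finally, $\caP$ denotes the union of the lines $\xi\in\Lambda$ and
$\bar\eta\in\Lambda$.

\subsection{The Green's function.}
Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\Lambda$. By Legendre's relation there is
a constant $c$ for which $\zeta(z+\alpha)-\zeta(z)=c\alpha+\bar\alpha$ for all
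$\alpha\in\Lambda$. Put
\[
\theta(z)=\sigma(z)e^{-cz^2/2},\quad Z=\theta'/\theta,\quad q=-Z'=\wp+c,\quad g=Z-\bar z.
\]
Then
\begin{equation}\label{eq:theta}
\theta(z+\alpha)=\pm\theta(z)\exp(\bar\alpha z+|\alpha|^2/2),\quad Z(z+\alpha)=Z(z)+\bar\alpha,
\end{equation}
so $g$ is an odd function on $M$. Up to a constant
$G=-\frac{1}{4\pi}\log(|\theta|^2e^{-|z|^2})$, whence $4\pi G_{zz}=q$ and $4\pi G_{z\bar z}=1$.
Therefore
\[
G\text{ is convex at }a\quad\Longleftrightarrow\quad|q(a)|\leq 1.
\]
On $\C^2$ we write $\theta$ for $\theta(\xi)$, so that $\theta^*=\overline{\theta(\bar\eta)}$. By
\eqref{eq:theta} the functions
\[
F_0=\theta\theta^*e^{\xi\eta},\qquad X=\eta+Z(\xi)
\]
descend to $\caX$.

Fix generators $\lambda_1,\lambda_2$ of $\Lambda$ and define the parallelograms
\[
\Omega_\ell=\{x\lambda_1+y\lambda_2;\ |x|,|y|\leq\ell+\tfrac12\},\quad\ell=0,1,2,\ldots
\]
We also fix $\delta>0$ so that every $\partial\Omega_\ell$ has distance at least $2\delta$ from
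$\Lambda$.

\section{The multiplier determinant.}\label{sec:det}

\subsection{Construction.}
For Schatten classes $S_p$ and the regularised determinant $\det_2$ we refer to \cite{Sim}. Off
$\caP$ the operators $(\db+\xi)^{-1}$ and $(\partial+\eta)^{-1}$ on $L^2(M)$ lie in $S_p$ for all
$p>2$. Hence
\[
K=(\db+\xi)^{-1}U(\partial+\eta)^{-1}\bar U
\]
lies in $S_p$ for all $p>1$. Eliminating $\psi_2$ from \eqref{eq:Dirac} gives
$\ker\caD(\xi,\eta)\simeq\ker(1+K)$. The diagonal entries of $K$ in the basis $e_\alpha$ are
\[
K_{\alpha\alpha}=\frac{1}{\xi+\alpha}\sum_\beta\frac{|U_\beta|^2}{\eta-\bar\alpha+\bar\beta}
=-\frac{m}{|\alpha|^2}+O(|\alpha|^{-3}),
\]
locally uniformly off $\caP$, because $U_\beta$ decays rapidly. We can therefore define
\[
t=K_{00}+\sum_{\alpha\neq0}\Big(K_{\alpha\alpha}+\frac{m}{|\alpha|^2}\Big),\qquad
\Delta=e^t\,{\det}_2(1+K).
\]
We call $\Delta$ the \emph{multiplier determinant}. It is holomorphic off $\caP$. Translation by
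$\alpha\in\Lambda$ conjugates $K$ by $e_\alpha$. It does not change $t$, since shifting the disc
$|\alpha|\leq r$ changes the sum of $|\alpha|^{-2}$ over it by $O(1/r)$. So $\Delta$ descends to
$\caX$.

\subsection{Positivity and growth.}
\begin{thm}\label{thm:det}
The multiplier determinant has the following properties.
\begin{enumerate}
\item $F=F_0\Delta$ is entire. Off $\caP$ the order of vanishing of $\Delta$ at $(\xi,\eta)$ is
at least $\dim_\C\ker\caD(\xi,\eta)$.
\item $\Delta\geq0$ on $\caR\setminus\caP$.
\item As $\eta\to\infty$, uniformly for $0<|\xi|\leq\delta$ and
$\operatorname{dist}(\bar\eta,\Lambda)\geq\delta$,
\[
\Delta=\Delta'\cdot\Big(1+\frac{m}{\xi\eta}+O\Big(\frac{1}{|\xi||\eta|^2}\Big)\Big),
\]
where $|\Delta'|/|\eta|^{2m}$ is bounded above and below by positive constants.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\Pi_r$ be the projection onto the modes $|\alpha|\leq r$ and let
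$c_r=\exp(m\sum_{0<|\alpha|\leq r}|\alpha|^{-2})$. Then
$\Delta=\lim c_r\det(1+\Pi_rK\Pi_r)$, locally uniformly off $\caP$. Along each line of $\caP$ the
operator $K$ has a simple pole with residue of rank at most one. Hence
$F_0\det(1+\Pi_rK\Pi_r)$ is entire. By the maximum principle, applied on polydiscs whose
distinguished boundary avoids $\caP$, the convergence of $c_rF_0\det(1+\Pi_rK\Pi_r)$ is locally
uniform on $\C^2$. The second claim is a general property of determinants of holomorphic
families.

(2) Let $\bar\eta=\xi+\alpha_0$ with $\alpha_0\in\Lambda$. Then
$\partial+\eta=e_{\alpha_0}(\partial+\bar\xi)e_{-\alpha_0}$. It follows that $K=B^2$, where $B$ is
the conjugate linear operator
\[
B\psi=(\db+\xi)^{-1}(V\bar\psi),\quad V=Ue_{\alpha_0}.
\]
Put $B_r=\Pi_rB\Pi_r$. Since $B_r\to B$ in $S_4$ we have $B_r^2\to K$ in $S_2$. Further,
\[
\tr(\Pi_rK\Pi_r)-\tr B_r^2=\sum_{|\alpha|\leq r<|\alpha'|}
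\frac{|V_{\alpha-\alpha'}|^2}{(\xi+\alpha)(\bar\xi-\bar\alpha')}=O(1/r).
\]
Therefore $\Delta=\lim c_r\det(1+B_r^2)$. If $B_r$ is the matrix $S$ composed with conjugation
then
\[
\det(1+B_r^2)=\det(1+S\bar S)=\det\begin{pmatrix}1&S\\-\bar S&1\end{pmatrix}.
\]
The last matrix is the complex form of a quaternionic matrix, so its determinant is real and
non-negative.

(3) Write $K=K'+K''$ with $K''=\Pi_0K$, and let $t'=t-K_{00}$. For all
$\alpha,\alpha'\in\Lambda$,
\[
|\eta|\leq C(1+|\alpha|)(1+|\alpha-\alpha'|)\,|\eta-\bar\alpha'|.
\]
Since $\sum(1+|\beta|)|U_\beta|<\infty$, Schur's test shows that $K'$ and $\xi K''$ have operator
norm $O(1/|\eta|)$. Now $K'$ is bounded in $S_{3/2}$, so $K'\to0$ in $S_2$ and
$\det_2(1+K')\to1$. As $K''$ has rank one we obtain
\begin{equation}\label{eq:split}
\Delta=\Delta'\cdot\big(1+\tr[K''(1+K')^{-1}]\big),\quad\Delta'=e^{t'}{\det}_2(1+K'),
\end{equation}
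and
\[
\xi\tr[K''(1+K')^{-1}]=\sum_\beta\frac{|U_\beta|^2}{\eta+\bar\beta}+O(|\eta|^{-2})
=\frac m\eta+O(|\eta|^{-2}).
\]
It remains to estimate $t'=\sum_\beta|U_\beta|^2s(\xi,\eta+\bar\beta)$, where
\[
s(\xi,\eta)=\sum_{\alpha\neq0}\Big(\frac{1}{(\xi+\alpha)(\eta-\bar\alpha)}+\frac1{|\alpha|^2}\Big).
\]
The terms with $|\alpha|>2|\eta|+2$ are $O((1+|\eta|)|\alpha|^{-3})$ and have bounded sum. Over
the remaining $\alpha$ the sum of $|\alpha|^{-1}|\eta-\bar\alpha|^{-1}$ is bounded, as one sees
by splitting it at $|\alpha|=|\eta|/2$. The sum of $|\alpha|^{-2}$ over these $\alpha$ is
$2\log(2+|\eta|)+O(1)$, because $\Lambda$ has density $1/\pi$. Finally, replacing $\eta$ by
$\eta+\bar\beta$ changes $\log(2+|\eta|)$ by at most $\log(1+|\beta|)$. Hence
$t'=2m\log|\eta|+O(1)$.
\end{proof}

We will apply this on curves with an \emph{end of weight} $m_0>0$. By this we mean a punctured
disc in $\caX$ on which $\xi$ is a local parameter, $\eta$ has a simple pole at the puncture, and
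$\xi\eta\to-m_0$. For large $\ell$ let $B_\ell$ be the disc about the puncture given by
$\bar\eta\notin\Omega_\ell$. As $\partial B_\ell$ is traversed positively, $\bar\eta$ traverses
$\partial\Omega_\ell$ positively.
\begin{cor}\label{cor:end}
On an end of weight $m_0$ we have $\Delta=O(|\eta|^{2m})$ along the contours $\partial B_\ell$.
If $m\neq m_0$ then $\Delta$ does not vanish identically on the end.
\end{cor}
\begin{proof}
Along these contours $\Delta=\Delta'\cdot(1-m/m_0+o(1))$.
\end{proof}

\section{A residue formula on tangential covers.}\label{sec:res}

\subsection{The test curves.}
For $d=1$ and $d=2$ respectively, and constants $b,b'\in\C$, define
\[
f=X-b,\qquad f=(X-b)^2-\wp(\xi)-b'.
\]
In both cases $f$ has a simple pole along $\xi\in\Lambda$, so $A=\theta f$ is entire. We call its
zero set $C\subset\caX$ a \emph{test curve of degree} $d$. Let $\hat C$ be $\C/\Lambda$ when
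$d=1$, and the compact Riemann surface of $Y^2=\wp(\xi)+b'$ when $d=2$. Setting $Y=0$ for $d=1$,
we parameterise $C$ by
\[
\eta=b+Y-Z(\xi).
\]
This has just one pole $\infty\in\hat C$. It lies over $\xi=0$ and gives an end of weight $d$.
Thus $\hat C\setminus\{\infty\}$ is the normalisation of $C$. The curve $C$ is smooth unless
$d=2$ and $\wp+b'$ has a double zero, in which case it has one ordinary node. We write
$\gamma=d\eta/d\xi$ for its slope.

Put $N=\theta\theta^*\Delta$, which is entire by Theorem \ref{thm:det}. On
$\hat C\setminus\{\infty\}$ consider the meromorphic differential
\begin{equation}\label{eq:omega}
\omega=-\frac{N\,d\xi}{A_\eta A^*}=-\frac{\Delta\,d\xi}{f_\eta f^*}.
\end{equation}
Along $\partial B_\ell$ we have $X^*=\bar\eta+O(1)$, hence $f^*\sim\bar\eta^d$. Also
$f_\eta\sim\eta^{d-1}$ and $d\xi\sim d\cdot\eta^{-2}d\eta$. By Corollary \ref{cor:end},
\begin{equation}\label{eq:decay}
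\omega=O(|\eta|^{2m-2d})\,\frac{d\eta}{\eta}\quad\text{along the }\partial B_\ell.
\end{equation}
The poles of $\omega$ lie at the zeros of $A^*$ and over the node. If $A^*$ does not vanish at
the node then the two residues there cancel.

\subsection{The defect of a point.}
For $p\in\hat C\setminus\{\infty\}$ let $\nu_p$ be the order of $A^*$ at $p$. Call $p$
\emph{real} if it lies over $\caR$, that is, if it is a zero of
\[
w=\xi-\bar\eta:\hat C\setminus\{\infty\}\to\C/\Lambda.
\]
Real points are zeros of $A^*$, so they are isolated. Let $\iota_p$ be minus the local degree of
$w$ when $p$ is real, and zero otherwise. We call $\nu_p-\iota_p$ the \emph{defect} of $p$.

\begin{lem}\label{lem:local}
Let $p$ be a real point which is smooth on $C$. There are real analytic germs
$\varrho(s)=\kappa s^{\nu_p}+\cdots$, with $\kappa\neq0$, and $h(s)\geq0$ for which
\[
\Res_p\omega=\Res_{s=0}\frac{h(s)\,ds}{\varrho(s)},\qquad
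\iota_p=\begin{cases}\sgn\kappa&\text{for $\nu_p$ odd},\\0&\text{for $\nu_p$ even}.\end{cases}
\]
The order of $h$ at $0$ is at least that of $N$ at $p$, and $h(0)=0$ only if $N$ vanishes to
second order at $p$. Moreover, $\nu_p=1$ if and only if $|\gamma(p)|\neq1$, and then
$\iota_p=\sgn(|\gamma(p)|-1)$.
\end{lem}
\begin{proof}
Work on the sheet $\bar\eta=\xi+\alpha$ of $\caR$ through a lift of $p$. There $f^*=\bar f$. By
\eqref{eq:theta} we also have $\theta^*=\upsilon\bar\theta$, for a real analytic function
$\upsilon$ with no zeros. So on this sheet
\[
A^*=\upsilon\bar A,\qquad N=\upsilon n,\quad\text{where } n=|\theta|^2\Delta\geq0.
\]
Since $\caR$ is totally real, $A|_\caR$ has rank at least one at $p$. After multiplying $A$ by a
unimodular constant we can choose positively oriented real analytic coordinates $(s,\Im A)$ on
$\caR$, centred at $p$. Let $\varrho$ be the restriction of $\Re A$ to the curve $\Im A=0$. The
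holomorphic extensions of $\Re A$ and $\Im A$ generate the same ideal as $A$ and $A^*$, so
$\varrho$ has order $\nu_p$.

The local degree of $A|_\caR$ is $\sgn\kappa$ or $0$ according to the parity of $\nu_p$. We claim
it equals $\iota_p$. If $C$ is a graph $\eta=\varphi(\xi)$ then $A|_\caR$ is a unit times
$\varphi(\xi)-\bar\xi-\bar\alpha=-\overline{(w+\alpha)}$, which proves the claim. If
$\gamma(p)=\infty$ both numbers are $1$.

Now $\Res_p\omega$ is the Grothendieck residue of $N\,d\xi\wedge d\eta/(AA^*)$. Write
$\xi=x_1+ix_2$ on $\caR$. The passage from $(x_1,x_2)$ to $(\xi,\eta)$ and the passage from
$(\Re A,\Im A)$ to $(A,\bar A)$ both have determinant $-2i$. By the transformation law
\cite[Ch.\ 5]{GriH} the residue equals that of $n\,dx_1\wedge dx_2/(\Re A\,\Im A)$. This is the
stated formula, with $h$ equal to $n$ times the positive Jacobian of the change of coordinates,
restricted to $\Im A=0$. A zero of $n\geq0$ is a critical point, which gives the claim about
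$h(0)$. The last statement holds because $A|_\caR$ has Jacobian $|A_\xi|^2-|A_\eta|^2$ and
$\gamma=-A_\xi/A_\eta$.
\end{proof}

If the node is real then $\nu_p\geq2$ on each branch, while the same argument applied to the
branch gives $|\iota_p|\leq1$. It follows that every defect is non-negative. It also follows that
a zero of $A^*$ with no defect is a smooth real point of $C$ with $\nu_p=\iota_p=1$.

\begin{lem}\label{lem:count}
$A^*$ has infinitely many zeros on $C$, and $\sum_p(\nu_p-\iota_p)=2d$.
\end{lem}
\begin{proof}
Let $\ell$ be large and put $L=(2\ell+1)^2$. This is the winding number of $\theta(\bar\eta)$
along $\partial B_\ell$. Consider the holomorphic function $F_0f^*=\theta A^*e^{\xi\eta}$ on
$\hat C\setminus\{\infty\}$. Its factors $\theta$, $\theta^*$, $e^{\xi\eta}$ and $f^*$ have
winding numbers $1$, $-L$, $0$ and $d$ along $\partial B_\ell$. So it has $L-d-1$ zeros outside
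$B_\ell$. Of these, $d-1$ belong to $\theta$. Hence
\[
\sum_{p\notin B_\ell}\nu_p=L-2d.
\]
Next write $w=2\xi-u$, where $u=\xi+\bar\eta$ is single valued. Extend $u$ continuously from
$\partial B_\ell$ over $B_\ell$. This extends $w$ to a map $\hat C\to\C/\Lambda$ which is
homotopic to $2\xi$, and so has degree $4d$. The contribution of $B_\ell$ to this degree is the
winding number of $\theta(\xi-\bar\eta)$ along $\partial B_\ell$. That is $L$, since
$|\xi|<\delta$ there. Hence
\[
\sum_{p\notin B_\ell}\iota_p=L-4d.
\]
Now subtract and let $\ell\to\infty$.
\end{proof}

\subsection{The energy estimate.}
\begin{prop}\label{prop:estimate}
Let $E$ have class $a\neq0$, with $\dim_\H H^0_D(E)\geq d$ for $d=1$ or $2$. Suppose that
$P=(a,\bar a)$ is a smooth point of a test curve of degree $d$ and has defect at least $2d$. Then
$W(E)\geq4\pi d$.
\end{prop}
\begin{proof}
Suppose that $m<d$. By Lemma \ref{lem:count} the defect of $P$ is exactly $2d$ and no other point
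has any defect. So every other zero $p$ of $A^*$ is a smooth real point with $\nu_p=\iota_p=1$,
and $\Res_p\omega\geq0$ by Lemma \ref{lem:local}.

At $P$ the function $N$ vanishes to order at least $2d$, by Theorem \ref{thm:det}. Either
$\nu_P\leq2d$, in which case $\Res_P\omega=0$, or $\nu_P=2d+1$ and $\iota_P=1$. In the second
case $\kappa>0$, and the coefficient of $s^{2d}$ in $h\geq0$ is non-negative. So in both cases
$\Res_P\omega\geq0$.

By \eqref{eq:decay} the sum of the residues of $\omega$ outside $B_\ell$ tends to zero. Therefore
all the residues just considered vanish. By Lemma \ref{lem:local}, $N$ then vanishes to second
order at each zero $p\neq P$ of $A^*$. Thus $\omega$ is holomorphic on a punctured neighbourhood
of $\infty$, and has zeros accumulating at $\infty$. By \eqref{eq:decay} and the maximum principle
the function $\eta\,\omega/d\eta$ is bounded near $\infty$. So it vanishes identically. This means
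that $\Delta$ vanishes on an end of weight $d\neq m$, which contradicts Corollary \ref{cor:end}.
\end{proof}

\section{The vanishing theorem.}\label{sec:vanishing}

\begin{thm}\label{thm:main}
For every $a\neq0$ in $\C/\Lambda$ we have $\caW(a)\leq4\pi$, with equality if and only if $G$ is
convex at $a$. In particular, if $|\wp(a)+c|\leq1$ then a \qh line bundle of degree zero and class
$a$ with $W<4\pi$ has no non-trivial holomorphic sections.
\end{thm}
\begin{proof}
The test curve of degree one with $b=\bar a+Z(a)$ passes through $P=(a,\bar a)$, and has slope
$-Z'(a)=q(a)$ there. If $|q(a)|<1$ then $\nu_P=1$ and $\iota_P=-1$. If $|q(a)|=1$ then either
$\nu_P=2$ and $\iota_P=0$, or $\nu_P\geq3$. In each case the defect is at least $2$, and
Proposition \ref{prop:estimate} gives $\caW(a)\geq4\pi$. The remaining claims follow from
Proposition \ref{prop:dipole} below: take any $k\neq0$ for the inequality $\caW(a)\leq4\pi$, and
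take $k=-\overline{q(a)}$ when $|q(a)|>1$.
\end{proof}

\begin{exam}
The set where $G$ is convex is closed, and it has interior points because $q$ has zeros. It
contains every point where $G$ attains its minimum. For the hexagonal lattice $c=0$, and $\wp$
vanishes at the centres of the two lattice triangles. So the $4\pi$ bound holds near these two
points of order three, which are not spin bundles.
\end{exam}

\subsection{Bundles with energy close to $4\pi$.}
We construct these from maps $M\to S^2$ made of two small bubbles of opposite orientation. The
technique is familiar from the theory of harmonic maps (cf.\ \cite{BreC}).
\begin{prop}\label{prop:dipole}
Let $a\neq0$ and $k\in\C^\times$. For all small $\varepsilon>0$ there is a \qh line bundle of
degree zero and class $a$ which has a non-trivial holomorphic section and energy
\[
W=4\pi+4\pi\varepsilon^2\big(1+|k|^2+2\Re(kq(a))\big)+o(\varepsilon^2).
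\]
\end{prop}
\begin{proof}
Let $u,v$ be smooth functions on $M$ with no common zero, and define
\[
\vartheta=-\frac{\bar u\,\db u+\bar v\,\db v}{|u|^2+|v|^2},\qquad
U=\frac{v\,\db u-u\,\db v}{|u|^2+|v|^2}.
\]
Then $(\db+\vartheta)u=U\bar v$ and $(\db+\vartheta)v=-U\bar u$. Write $\vartheta=a'+\db\tau$,
where $a'$ is the mean of $\vartheta$. Then $(e^\tau u,\overline{e^\tau v})$ lies in the kernel of
$\caD(a',\bar a')$ for the potential $Ue^{\tau-\bar\tau}$, which has the same modulus as $U$.

For $b$ near $a$ take
\[
u=\overline{\theta(z)}\,\theta(z+b)\,e^{-|z|^2-b\bar z},\qquad v=u\phi,\qquad
\phi=\varepsilon\chi,\qquad\chi=\overline{g(z)}+k\,g(z+b).
\]
By \eqref{eq:theta} these functions are periodic. The zeros of $u$, at $0$ and $-b$, cancel the
poles of $\chi$. So $u$ and $v$ are smooth and have no common zero. We find that
\[
\vartheta=b-\bar g-\frac{\bar\phi\,\db\phi}{1+|\phi|^2},\qquad|U|=\frac{|\db\phi|}{1+|\phi|^2},
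\]
while
\[
\partial\chi=-1-kq(z+b),\qquad\db\chi=-\overline{q(z)}-k.
\]
The function $g$ has mean zero. The last term of $\vartheta$ is
$O(\min(|z|^{-1},\varepsilon^2|z|^{-3}))$ near $0$, and is $O(\varepsilon)$ elsewhere. Hence
$a'=b+O(\varepsilon)$, uniformly for $b$ near $a$. Since $a'$ depends continuously on $b$,
Brouwer's theorem provides $b=a+O(\varepsilon)$ for which $a'=a$.

To compute the energy let $D_r$ be a small disc about $0$. Notice that
\[
\frac{|\partial\phi|^2-|\db\phi|^2}{(1+|\phi|^2)^2}\,dx\wedge dy
=d\Big(\frac{\Im(\bar\phi\,d\phi)}{2(1+|\phi|^2)}\Big).
\]
Near $0$ we have $\phi\sim\varepsilon/\bar z$, so the integral of the 1-form on the right around
a shrinking circle tends to $\pi$. We use this to replace $\db\phi$ by $\partial\phi$ over $D_r$.
Now $\partial\chi$ is bounded on $D_r$ and $\db\chi$ is bounded off $D_r$, so dominated
convergence gives
\[
\int_M|U|^2=\pi+\varepsilon^2Q(\chi)+o(\varepsilon^2),
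\]
uniformly in $b$, where
\[
Q(\chi)=\int_{D_r}|\partial\chi|^2+\int_{M\setminus D_r}|\db\chi|^2
-\frac12\oint_{\partial D_r}\Im(\bar\chi\,d\chi).
\]
By Stokes' theorem $Q$ does not depend on $r$. Write $\chi=\chi_1+\chi_2$ with $\chi_1=\bar g$.
Since $\chi_1$ is smooth off $D_r$ and $\chi_2$ is smooth on $D_r$, Stokes' theorem also gives
\[
Q(\chi_1)=\int_M|\partial\chi_1|^2=\pi,\qquad Q(\chi_2)=\int_M|\db\chi_2|^2=\pi|k|^2.
\]
For the cross term let $r\to0$. The integral over $D_r$ tends to zero. So does the integral over
$M\setminus D_r$, since $q=-\partial g$ has principal value integral zero. What is left is
\[
-\lim_{r\to0}\oint_{\partial D_r}\Im(g\,d\chi_2)=-2\pi\Re\,\partial\chi_2(0)=2\pi\Re(kq(b)).
\]
As $b\to a$ and $W=4\int|U|^2$, this proves the proposition.
\end{proof}

\subsection{Plane waves.}
Where $G$ is not convex we can still find $\caW$ by using a different test curve, namely the
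multiplier spectrum of the expected minimiser.
\begin{thm}\label{thm:wave}
Let $\beta$ be a shortest non-zero vector of $\Lambda$, and let $0<s<1$ with $s\neq\frac12$. Then
\[
\caW(s\beta)=4\pi\mu^2,\quad\text{where }\mu^2=s(1-s)|\beta|^2.
\]
The infimum is attained by the potential $U=\mu e_{-\beta}$.
\end{thm}
\begin{proof}
Let $\Delta_1$ be the multiplier determinant of $\mu e_{-\beta}$. For this potential $K$ is
diagonal, with entries $\mu^2/((\xi+\alpha)(\eta-\bar\alpha-\bar\beta))$. So the divisor of
$F_0\Delta_1$ in $\caX$ is the image of the conic
\[
\xi=\lambda,\quad\eta=\bar\beta-\mu^2/\lambda,\qquad\lambda\in\C^\times.
\]
It has an end of weight $\mu^2$ at $\lambda=0$, and $\rho$ acts on it by
$\lambda\mapsto-\mu^2/\bar\lambda$. It passes through $P=(s\beta,s\bar\beta)$ at
$\lambda=s\beta$, where $1+K$ has a kernel. Hence $\caW(s\beta)\leq4\pi\mu^2$.

Two points $\lambda$ and $\lambda-\alpha$ of the conic, with $\alpha\neq0$, are identified in
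$\caX$ precisely when $\lambda=x\alpha$ with $x(1-x)|\alpha|^2=\mu^2$. Since
$|\alpha|^2>4\mu^2$ the two roots are real and distinct. Let $x_\alpha$ be the smaller one and put
$\lambda_\alpha=x_\alpha\alpha$. Then the singular points of the curve are the real nodes
$P_\alpha=\{\lambda_\alpha,\rho\lambda_\alpha\}$, one for each non-zero $\alpha\in\Lambda$. We
have $0<|\lambda_\alpha|<\mu$. So the nodes lie off $\caP$, and the slope $\mu^2/\lambda^2$ has
modulus greater than one at $\lambda_\alpha$. Further, $|\lambda_\alpha|$ decreases as $|\alpha|$
increases. The point $P$ is the node $P_\beta$ or $P_{-\beta}$. Let $\lambda_0$ be the
corresponding $\lambda_\alpha$, so that $|\lambda_\alpha|\leq|\lambda_0|$ for all $\alpha$.

Now suppose that $\Delta$ is the determinant of a bundle of class $s\beta$ which has a section
and has $m<\mu^2$. On the conic consider
\[
\omega=-\frac{\Delta\,d\xi}{\partial_\eta\Delta_1}=-\frac{F\,d\xi}{\partial_\eta(F_0\Delta_1)}.
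\]
This is holomorphic except over the nodes. On $\caR$, near $P_\alpha$, we have
$\Delta_1\geq0$. So $\Delta_1$ is a positive function times $|A|^2$, where $A$ defines the branch
through $\lambda_\alpha$. As in Lemma \ref{lem:local}, the residues of $\omega$ at
$\lambda_\alpha$ and $\rho\lambda_\alpha$ are $c_\alpha\Delta(P_\alpha)$ and
$-c_\alpha\Delta(P_\alpha)$, for some $c_\alpha>0$.

By \eqref{eq:split} we have $\Delta_1=\Delta_1'\cdot(1+\mu^2/(\xi(\eta-\bar\beta)))$, so
$\partial_\eta\Delta_1=\Delta_1'/(\eta-\bar\beta)$ on the conic. Therefore
$\omega=O(|\eta|^{2m-2\mu^2})\,d\eta/\eta$ along the contours $\partial B_\ell$. Both determinants
are real on $\caR$, so $\overline{\rho^*\omega}=-\omega$. Hence the same estimate serves for the
contours $\rho(\partial B_\ell)$ about $\lambda=\infty$.

Rotate the coordinate $\lambda$ so that $\lambda_0>0$, and define
\[
H(\lambda)=\frac{\mu^2+\lambda_0\lambda}{\mu(\lambda_0-\lambda)}.
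\]
This satisfies $H\circ\rho=-1/\bar H$. The sign of $\Re H$ is that of
\[
\lambda_0(\mu^2-|\lambda|^2)-(\mu^2-\lambda_0^2)\Re\lambda,
\]
which is positive for $|\lambda|\leq\lambda_0$, $\lambda\neq\lambda_0$. Since $\Delta$ vanishes to
second order at $P$, the differential $H\omega$ is regular at both points over $P$. The real part
of the residue theorem for $H\omega$ now gives
\[
\sum_{\lambda_\alpha\neq\lambda_0}c_\alpha\big(1+|H(\lambda_\alpha)|^{-2}\big)
\Re H(\lambda_\alpha)\,\Delta(P_\alpha)=0.
\]
Every term is non-negative, so $\Delta$ vanishes at every node, necessarily to second order. As at
the end of the proof of Proposition \ref{prop:estimate} it follows that $\omega=0$. This
contradicts Corollary \ref{cor:end}.
\end{proof}

\section{Conformal tori in the 4-sphere.}\label{sec:tori}

A conformal immersion of $M$ into $S^4\simeq\mathbb{HP}^1$ is a line subbundle $L$ of the trivial
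bundle $M\times\H^2$. Its dual $L^*$ is a \qh line bundle with $\dim_\H H^0_D(L^*)\geq2$. When
the normal bundle has degree zero, as it does for every embedding, $L^*$ has degree zero and
$W(L^*)$ is the Willmore energy of the immersion (see \cite{BurFLPP,FerLPP}). We call the class
$a$ of $L^*$ the class of the immersion. Geometrically it is a square root of the normal bundle,
regarded as a holomorphic line bundle, and $2a=0$ for tori in $S^3$.

\begin{thm}\label{thm:tori}
Consider a conformal immersion $M\to S^4$ with normal bundle of degree zero and class $a$, where
$2a\neq0$. For $\epsilon\in S^1$ put $v=\bar\epsilon^2-q(a)$ and
\[
\eta_2=\wp'+\frac{v(\wp''-2v^2)}{\wp'},\qquad
\eta_3=\wp''+12\wp v-\frac{6v^3(\wp''-2v^2)}{\wp'^2},
\]
with all functions evaluated at $a$. If there is an $\epsilon$ for which $v\neq0$ and
\begin{equation}\label{eq:cusp}
\Re(\epsilon^3\eta_2)=0,\qquad\Re(\epsilon^4\eta_3)+\tfrac32|\eta_2|^2\leq0,
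\end{equation}
then the immersion has Willmore energy at least $8\pi$.
\end{thm}
\begin{proof}
Take the test curve of degree two through $P=(a,\bar a)$ on which $Y=\wp'(a)/2v$ at $P$. Since
$Y\neq0$ the curve is a smooth graph $\eta(\xi)$ near $P$. By differentiating $Y^2=\wp+b'$ three
times we find that $Y'=v$ at $a$, and then
\[
\eta'(a)=\bar\epsilon^2,\quad\eta''(a)=\eta_2,\quad\eta'''(a)=\eta_3.
\]
Use the coordinate $s=x+iy$ on $\caR$ given by $\xi=a+\epsilon s$. Then $A|_\caR$ is a unit times
\[
s-\bar s+a_2s^2+a_3s^3+\cdots,\qquad a_2=\epsilon^3\eta_2/2,\quad a_3=\epsilon^4\eta_3/6.
\]
The unit affects neither $\nu_P$ nor $\iota_P$. By \eqref{eq:cusp} $a_2$ is imaginary. So the
imaginary part of this series vanishes along $y=-\frac12(\Im a_2)x^2+O(x^3)$, and on that curve
its real part is
\[
(|a_2|^2+\Re a_3)x^3+O(x^4).
\]
The coefficient of $x^3$ is non-positive, by \eqref{eq:cusp} again. As in Lemma \ref{lem:local}
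we conclude that either $\nu_P=3$ and $\iota_P=-1$, or $\nu_P\geq4$. In each case the defect is at
least $4$, and Proposition \ref{prop:estimate} applies with $d=2$.
\end{proof}

\begin{exam}
Let $g_2$ be the usual invariant of $\Lambda$. The branch of a degree two test curve which is
finite at $\xi=0$ has the expansion
\[
\eta=b+(c+b'/2)\xi+(g_2/24-b'^2/8)\xi^3+O(\xi^5).
\]
So for small $a$ we have $\eta_2=a\phi(\epsilon)+O(|a|^3)$ and
$\eta_3=\phi(\epsilon)+O(|a|^2)$, where
\[
\phi(\epsilon)=g_2/4-3(\bar\epsilon^2-c)^2.
\]
The mean of $\epsilon^4\phi$ over $S^1$ is $-3$, so its real part is negative on some closed arc.
If $g_2\neq12c^2$ then $\epsilon^3\phi$ contains $\epsilon^3$ but not $\bar\epsilon^3$, and so its
argument is not constant on this arc. Hence $\Re(\epsilon^3\eta_2)$ changes sign on the arc for
all small $a$ in some open sector, and \eqref{eq:cusp} holds for these $a$.

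For the hexagonal lattice $c=g_2=0$ and $\epsilon^4\phi=-3$. Since $\Re(\epsilon^3\eta_2)$ is odd
in $\epsilon$ it always has a zero. So in this case \eqref{eq:cusp} holds on a whole punctured
neighbourhood of $a=0$.
\end{exam}

\begin{rem}\label{rem:short}
As just noted, the equation in \eqref{eq:cusp} always has a solution. The difficulty lies in the
inequality. When it fails, $P$ carries only half of the total defect of the test curve, and the
other half gives a residue whose sign we cannot control. Unlike the case of one section, I have
no construction which turns this failure into a torus of energy below $8\pi$. To find the least
energy in a conformal class by the present method one would need, for each $a$, a test curve with
a real point of multiplicity four, playing the part of the conic in Theorem \ref{thm:wave}. One
would then still have to minimise over $a$. Both steps are left open here.
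\end{rem}

\end{document}
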